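\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Pc{\mathcal{P}}
\def\Nc{\mathcal{N}}
\def\Ec{\mathcal{E}}
\def\Qc{\mathcal{Q}}
\def\eps{\varepsilon}
\def\dd{\mathbf{d}}
\def\bb{\mathbf{b}}
\def\bs{\boldsymbol{\sigma}}
\def\tr{\operatorname{tr}}
\def\trans{^{\scriptscriptstyle\intercal}}

\begin{document}

\title{Lipschitz closed-loop controls are sufficient for\\
degenerate mean-field stochastic control problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimal control of McKean-Vlasov equations whose drift and diffusion
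coefficients are smooth, controlled, and depend on the law of the state. The running
cost may depend on the joint law of the state and control. We prove that Lipschitz
closed-loop controls give the same value as open-loop controls, for every initial
distribution, as soon as the controller can keep the diffusion matrix away from zero.
This matrix may have rank one, and no ellipticity, bracket or convexity condition is
required. More precisely, the flow of joint laws of any open-loop control is a limit of
flows generated by Lipschitz feedbacks. The proof uses a family of classical Bellman
equations indexed by a Lagrange multiplier, which is sampled independently in small
regions of space. Finally, we show that the condition on the noise cannot be dropped:
without it the two values may differ, and the closed-loop value may be discontinuous.
\end{abstract}

\section{Introduction}

This paper is about the choice of admissible controls in the optimal control of
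McKean-Vlasov stochastic differential equations (SDEs). Two classes are in common use.
Open-loop controls are arbitrary progressively measurable processes. They are the natural
class for the Pontryagin principle \cite{cardel} and for the limit of large controlled
populations \cite{lac,dpt}. Closed-loop controls are Lipschitz functions of the current
state. They turn the marginal law into a deterministic controlled variable, and they are
what an individual agent can implement. Pham and Wei \cite{phawei} derived the Bellman
equation of the closed-loop problem. In their last section they raised the question of
whether its value function $v$ equals the open-loop value function $v_o$, and they gave a
positive answer when the Bellman equation has a smooth solution with a Lipschitz
minimizer. The question is specific to the mean-field setting in the following respect. An
open-loop control can toss a coin and remember the result, so that agents at the same
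position go separate ways. This may be strictly profitable when the cost is nonlinear in
the law, and a Lipschitz feedback has neither a coin nor a memory.

Several parts of the picture are known. The strong, weak and relaxed open-loop
formulations have the same value \cite{lac,dpt}. The mimicking theorem \cite{gyo,brushr}
yields Markovian controls, which are relaxed unless a convexity condition holds
\cite{lac,lsz}. These controls are only measurable, and the associated equation may have
many weak solutions. The closest results to ours are those of Djete \cite{dje22,dje23}, who
obtains regular feedbacks when the diffusion coefficient is uncontrolled and uniformly
elliptic. His dynamics may also depend on the law of the control and be subject to common
noise. For deterministic systems the various formulations are compared in \cite{clos},
where the impossibility of splitting an atom already appears, and the role of
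randomization in discrete time is analyzed in \cite{motpha}. More recently, feedbacks
depending on the whole past trajectory were shown to be sufficient for Euler schemes
\cite{bclr}, and optimal Lipschitz feedbacks were constructed for convex law penalties
\cite{ouypha}. To our knowledge, the equality $v=v_o$ has remained open for general
degenerate or controlled diffusion coefficients.

The objective of this paper is to prove that ellipticity can be replaced by the mere
presence of noise. For bounded smooth coefficients, we show in Theorem \ref{main} that
\[
\inf_{t,x,\mu}\ \max_{a\in A}|\sigma(t,x,a,\mu)|>0
\qquad\Longrightarrow\qquad v=v_o\quad\text{on }[0,T]\times\Pc_2(\R^d).
\]
The noise may be one-dimensional, it may be switched off by some controls, and its
direction need not be related to the directions in which the control acts. The initial law
is arbitrary, and the marginal laws may be singular at all times. The result follows from
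an approximation property that does not involve the costs: Lipschitz feedbacks reproduce,
with any accuracy, the joint laws of state and control of any open-loop control.

Smoothing a Markovian control is not enough for this purpose, because degenerate equations
are unstable under such approximations. We argue instead by duality. On a short time
interval, being close to a target law amounts to finitely many linear constraints. Each
vector of multipliers defines a standard control problem, and our task is to keep the
maximum of the resulting concave dual function small. A feedback that is optimal for one
multiplier is in general bad for the others. We therefore cut the space into small cubes,
draw one multiplier for each cube, and use in each cube a feedback that is nearly optimal
for its own multiplier. A lemma on concave functions provides a sampling distribution for
which the errors cancel on average, and the cancellation survives the perturbations caused
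by the mean-field interaction. The noise is needed only to ensure that the mass is spread
over many cubes. Some of the ingredients have classical ancestors. The dual function is in
the spirit of Blackwell's approachability theorem \cite{bla}, the sampling step resembles
posterior sampling \cite{rusvan}, and the use of an atomless state in place of a coin is
the purification idea of \cite{dww}. Shifting the argument of a feedback by a small
independent Wiener process is a device of Krylov \cite[Chapter 5]{kry}.

We also show that the equality fails for suitable costs when the noise vanishes and the
drift is controlled. In that case $v$ may be discontinuous, even though the open-loop and
closed-loop Hamiltonians agree.

Section 2 contains the formulation and the assumptions. Section 3 reduces the problem to a
model with mixed controls. The construction of the feedback from Bellman equations is
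carried out in Section 4, and the main theorem is proved in Section 5. Section 6 is devoted
to the case of vanishing noise.

\section{McKean-Vlasov control problem}

We fix a horizon $T>0$ and a compact set $A\subset\R^m$ in which any two points are joined
by a Lipschitz path. Some condition of this kind is needed: if $A$ is finite, Lipschitz
feedbacks do not depend on the state. We denote by $\Pc_2(E)$ the set of square integrable
probability measures on $E$, by $W_1,W_2$ the Wasserstein distances, by $\P_X$ the law of
$X$, and by $\langle\varphi,\mu\rangle$ the integral of $\varphi$ with respect to $\mu$.
We also set
\[
\dd(\mu,\nu):=\sup\big\{\langle\varphi,\mu-\nu\rangle:\ \varphi\in C^2(\R^d),\
|\nabla\varphi|\le1,\ |\nabla^2\varphi|\le 1\big\}\ \le\ W_1(\mu,\nu).
\]
Given $(t,\mu)\in[0,T]\times\Pc_2(\R^d)$, the state follows
\begin{equation}\label{sde}
dX_s=b(s,X_s,\alpha_s,\P_{X_s})\,ds+\sigma(s,X_s,\alpha_s,\P_{X_s})\,dB_s,\qquad
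\P_{X_t}=\mu,
\end{equation}
where $B$ is an $n$-dimensional Brownian motion, and the cost is
\[
J(\alpha):=\E\Big[\int_t^Tf(s,X_s,\alpha_s,\P_{(X_s,\alpha_s)})\,ds+g(X_T,\P_{X_T})\Big].
\]
We shall use the following assumptions. Matrices carry the Euclidean norm.

\medskip\noindent{\bf (H1)} The coefficients $b,\sigma$ are bounded, and of class $C^2$ in
$x$ with bounded first and second derivatives. For some constant $C$,
\[
|(b,\sigma)(t,x,a,\mu)-(b,\sigma)(t',x,a',\mu')|\le
C\big(|t-t'|+|a-a'|+\dd(\mu,\mu')\big).
\]

\noindent{\bf (H2)} The functions $f$ on $[0,T]\times\R^d\times A\times\Pc_2(\R^d\times A)$
and $g$ on $\R^d\times\Pc_2(\R^d)$ are continuous, with at most quadratic growth in $x$ and
in the $W_2$-size of the measure.

\medskip\noindent{\bf (H3)} There is $c_0>0$ such that
$\max_{a\in A}|\sigma(t,x,a,\mu)|\ge c_0$ for all $(t,x,\mu)$.

\medskip
Condition {\bf (H1)} covers bounded smooth functions of $(t,x,a)$ and of finitely many
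quantities $\int k(x,y)\mu(dy)$, with smooth kernels having bounded derivatives.

An \emph{open-loop control} consists of a filtered probability space, a Brownian motion
$B$ in this filtration, an initial variable with law $\mu$, and a progressively measurable
process $\alpha$ with values in $A$. A \emph{Lipschitz feedback} is a measurable map
$\tilde\alpha:[t,T]\times\R^d\to A$ that is Lipschitz in $x$, uniformly in time. It
generates the closed-loop control $\alpha_s=\tilde\alpha(s,X_s)$. In both cases
\eqref{sde} is well posed. We define
\[
v_o(t,\mu):=\inf\{J(\alpha):\alpha\text{ open-loop}\}\ \le\
v(t,\mu):=\inf\{J(\alpha):\alpha\text{ closed-loop}\}.
\]

\begin{Remark}
The feedbacks of \cite{phawei} may also depend on $\P_{X_s}$. As this law is
deterministic, they generate the same processes as ours. Controls on a fixed probability
space, and measurable feedbacks with weak solutions, give values between $v_o$ and $v$.
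\end{Remark}

The \emph{flow} of a control is the family $\lambda_s=\P_{(X_s,\alpha_s)}$, and $\mu_s$
always denotes the first marginal of $\lambda_s$. We compare two flows through
\[
D(\lambda,\lambda'):=\sup_{t\le s\le T}W_2(\mu_s,\mu'_s)
+\int_t^TW_2(\lambda_s,\lambda'_s)\,ds .
\]

\begin{Remark}\label{compact}
Consider all It\^o processes started from $\mu$ whose coefficients are bounded by a given
constant. By It\^o's formula, their marginal laws satisfy
\begin{equation}\label{time}
W_2(\mu_s,\mu_{s'})\le C|s-s'|^{1/2},\qquad \dd(\mu_s,\mu_{s'})\le C|s-s'| .
\end{equation}
Their squares are uniformly integrable, so these laws lie in a compact subset of
$\Pc_2(\R^d)$. Consequently, for flows started from $\mu$, we have
$D(\lambda^k,\lambda)\to0$ as soon as $\sup_sW_1(\mu^k_s,\mu_s)\to0$ and
$\int_t^T|\langle\varphi,\lambda_s^k-\lambda_s\rangle|ds\to0$ for all $\varphi$ in a
suitable countable family of bounded Lipschitz functions. Under {\bf (H2)}, the cost is a
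continuous function of the flow for $D$.
\end{Remark}

We shall use the superposition principle \cite[Theorem 2.6]{fig}: if the coefficients of a
linear SDE are bounded and measurable, then every weakly continuous probability solution of
its Fokker-Planck equation is the family of marginal laws of a weak solution of the SDE.

In Sections 3 and 4 we assume {\bf (H1)} and {\bf (H3)}, and the initial time is $t=0$.

\section{Mixed controls}

\subsection{The mixed model}

Take $a_1,\dots,a_p\in A$, with $p\ge2$, such that
$\max_j|\sigma(t,x,a_j,\mu)|\ge c_0/2$ everywhere. This holds for every sufficiently fine
net of $A$. For $\vartheta\in(0,1/p)$, let
$\Delta:=\{q\in\R^p:q^j\ge\vartheta,\ \sum_jq^j=1\}$, and define
\[
\bb(t,x,q,\mu):=\sum_jq^j\,b(t,x,a_j,\mu),\qquad
\bs(t,x,q,\mu):=\big(\sqrt{q^j}\,\sigma(t,x,a_j,\mu)\big)_{j\le p}\in\R^{d\times np}.
\]
The \emph{mixed model} is \eqref{sde} with $(\bb,\bs,\Delta)$ in place of $(b,\sigma,A)$,
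and we call its controls \emph{mixed}. It satisfies {\bf (H1)}, its generator is affine in
$q$, and
\begin{equation}\label{active}
|\bs|^2\ge\vartheta c_0^2/4 .
\end{equation}
By definition, the flow of a mixed control $(q_s)$ with state $X$ is
$\lambda_s(dx,da):=\sum_j\E[q^j_s;X_s\in dx]\,\delta_{a_j}(da)$.

The next lemma is the only place where \eqref{active} is used.

\begin{Lemma}\label{pair}
Let $X$ be the state of a mixed control on an interval $[s_0,s_1]\subset[0,T]$, and let
$X'$ be an independent copy. Then
\[
\int_{s_0}^{s_1}\P(|X_s-X'_s|\le\ell)\,ds\le C\ell,\qquad \ell>0,
\]
where $C$ depends neither on the control nor on the initial law.
\end{Lemma}

\begin{proof}
The function $\rho(z)=(\ell^2+|z|^2)^{1/2}$ is convex and $1$-Lipschitz, and
$\nabla^2\rho\ge(2^{3/2}\ell)^{-1}I_d$ on $\{|z|\le\ell\}$. We apply It\^o's formula to
$\rho(X_s-X'_s)$ and take expectations. The total increment and the drift term are bounded
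by a constant. By \eqref{active}, the second order term is at least
$c\,\ell^{-1}\int_{s_0}^{s_1}\P(|X_s-X'_s|\le\ell)ds$ for some $c>0$.
\end{proof}

\begin{Proposition}\label{markov}
Let $\lambda$ be the flow of an open-loop control and let $\eps>0$. There exist a mixed
model, a measurable map $\bar q:[0,T]\times\R^d\to\Delta$, and a mixed open-loop control of
the form $\beta_s=\bar q(s,\bar X_s)$, where $\bar X$ is its state, whose flow
$\bar\lambda$ satisfies $D(\lambda,\bar\lambda)\le\eps$.
\end{Proposition}

\begin{proof}
Let $a_1,\dots,a_p$ be an $\eta$-net of $A$, and let $j_s$ be the first index of a point
nearest to the given control $\alpha_s$. With additional independent Brownian motions
$\tilde B^j$, set $dB^j_s=1_{\{j_s=j\}}dB_s+1_{\{j_s\ne j\}}d\tilde B^j_s$. By L\'evy's
theorem, $(B^1,\dots,B^p)$ is a Brownian motion. We drive the mixed model by it, with the
control $q^j_s=(1-p\vartheta)1_{\{j_s=j\}}+\vartheta$. By Gronwall's lemma, the resulting
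state $Y$ satisfies $\E\sup_s|Y_s-X_s|^2\le C(\eta^2+p\vartheta)$, with $C$ independent of
$p$ and $\vartheta$. Its flow $\bar\lambda$ is therefore within $\eps$ of $\lambda$ if
$\eta$, and then $\vartheta$, are small.

Let $\bar q(s,x)$ be a jointly measurable version of $\E[q_s\,|\,Y_s=x]$, with values in
$\Delta$. Since the generator is affine in $q$, the laws $\bar\mu_s=\P_{Y_s}$ solve the
Fokker-Planck equation with coefficients $(\bb,\bs)(s,x,\bar q(s,x),\bar\mu_s)$. The
superposition principle gives a weak solution $\bar X$ with these marginal laws, and the
control $\bar q(s,\bar X_s)$ has flow $\bar\lambda$.
\end{proof}

\subsection{From mixed feedbacks to ordinary feedbacks}

A mixed feedback can be imitated by running quickly through the points $a_j$. In order to
obtain the correct joint law at almost every time, we let the phase of this motion depend
on the position.

\begin{Proposition}\label{chatter}
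The flow $\lambda$ of a mixed Lipschitz feedback $q$ is a limit, for $D$, of flows of
Lipschitz feedbacks with values in $A$.
\end{Proposition}

\begin{proof}
By mollification in time and Gronwall's lemma, we may assume that $q$ is Lipschitz in
$(s,x)$. Let $\gamma_j:[0,1]\to A$ be a Lipschitz path from $a_1$ to $a_j$. For
$q\in\Delta$, cut the circle $\R/\mathbb Z$, starting from $0$, into consecutive arcs
$I_j(q)$ of lengths $q^j$. For $\omega\in I_j(q)$ and $0<\eta<\vartheta/2$, set
\[
\Phi_0(q,\omega):=a_j,\qquad
\Phi_\eta(q,\omega):=\gamma_j\big(1\wedge\eta^{-1}{\rm dist}(\omega,\partial I_j(q))\big).
\]
The map $\Phi_\eta$ is $C/\eta$-Lipschitz, and $\Phi_\eta(q,\cdot)=\Phi_0(q,\cdot)$ outside
a set of measure at most $2p\eta$. Fix $\xi\in\R^d$ and consider, for large $k$, the
Lipschitz feedback
\[
\tilde\alpha^k(s,x):=\Phi_{1/k}\big(q(s,x),\,k^4s+\xi\cdot x\big),
\]
with state $X^k$ and flow $\lambda^k$. Suppose that $\Psi(s,x,\mu,\omega)$ is bounded by
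$C$, is $1$-periodic in $\omega$, and is $Ck$-Lipschitz in $(s,x,\mu)$. Freezing these three
variables on each period of length $k^{-4}$, we find, for $u\le T$,
\begin{equation}\label{average}
\E\int_0^u\Psi(s,X^k_s,\mu^k_s,k^4s)\,ds
=\E\int_0^u\!\!\int_0^1\Psi(s,X^k_s,\mu^k_s,\omega)\,d\omega\,ds+O(1/k).
\end{equation}
The same holds with $X^k$ replaced by a pair of independent copies.

We first apply \eqref{average} to the generator of $X^k$ acting on a test function. It shows
that any limit point of $(\mu^k_s)$ in $C([0,T];\Pc_2(\R^d))$ solves the nonlinear
Fokker-Planck equation of the mixed feedback $q$. By superposition, it is the family of
marginal laws of a solution of a McKean-Vlasov SDE with Lipschitz coefficients, and so it
equals $(\mu_s)$. By Remark \ref{compact}, $\sup_sW_2(\mu^k_s,\mu_s)\to0$.

Next, for a bounded Lipschitz function $\varphi$ on $\R^d\times A$, define
\begin{align*}
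e_\eta(s,x,\omega)&:=\varphi\big(x,\Phi_\eta(q(s,x),\omega)\big)
-\sum_jq^j(s,x)\varphi(x,a_j),\\
R_\eta(s,x,x',y)&:=\int_0^1e_\eta(s,x,\omega+y)\,e_\eta(s,x',\omega)\,d\omega .
\end{align*}
As $\eta\to0$, $R_\eta$ converges uniformly to $R_0$. Thus $R_0$ is continuous, and it has
mean zero in $y$. Uniformly in $s$, we have
$\langle\varphi,\lambda^k_s-\lambda_s\rangle
=\E\,e_{1/k}(s,X^k_s,k^4s+\xi\cdot X^k_s)+o(1)$. Writing the square of this expectation by
means of two independent copies and using \eqref{average}, we get
\[
\lim_{k\to\infty}\int_0^T\langle\varphi,\lambda^k_s-\lambda_s\rangle^2ds
=\int_0^T\!\!\iint R_0\big(s,x,x',\xi\cdot(x-x')\big)\mu_s(dx)\mu_s(dx')\,ds .
\]
Now let $\xi$ be centered Gaussian with covariance $NI_d$. For $x\ne x'$, the law of
$\xi\cdot(x-x')$ modulo $1$ becomes uniform as $N\to\infty$. By Lemma \ref{pair}, the
diagonal is $\mu_s\otimes\mu_s$-null for almost every $s$. The expectation of the right-hand
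side therefore tends to zero. Since this side is nonnegative, one value of $\xi$ makes it
small for any finite number of functions $\varphi$. A diagonal argument and Remark
\ref{compact} conclude the proof.
\end{proof}

\section{Bellman equations and construction of the feedback}

In this section we fix a mixed model and a function
$\hat q\in C_c^\infty([0,T]\times\R^d;\R^p)$. We work on an interval
$[t_0,t_0+h]\subset[0,T]$ with $0<h\le1$, and we set
\[
\phi(x,q):=|q-\hat q(t_0,x)|^2 .
\]

\subsection{A family of Bellman equations}

Let $\psi_1,\dots,\psi_I\in C_b^\infty(\R^d)$ be $1$-Lipschitz functions, to be chosen in
Proposition \ref{step}. The set of multipliers is
\[
\Theta:=\Big\{\theta=(\theta_0,\dots,\theta_I)\in\R_+^{1+I}:\sum_i\theta_i\le1\Big\},
\qquad\text{and we write }\ \psi^\theta:=\sum_{i\ge1}\theta_i\psi_i .
\]
We denote by $C$ constants that depend only on the mixed model and on $\hat q$, and by
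$\Lambda$ constants that may also depend on the $\psi_i$.

Let $\tau\in(0,h]$ be a small time step and let $\delta:=\tau^{3/4}$. For
$\kappa=(s,\nu)\in[0,T]\times\Pc_2(\R^d)$, we write $\bb_\kappa(x,q)=\bb(s,x,q,\nu)$, and
similarly $\bs_\kappa$. We consider the standard control problem with horizon $r\le h$
\[
w^\theta_\kappa(r,x):=\inf_\beta\E\Big[\theta_0\int_0^r\phi(Y_s,\beta_s)ds
+\psi^\theta(Y_r)\Big],
\]
where $\beta$ takes values in $\Delta$, $B'$ is an independent $d$-dimensional Brownian
motion, and
\begin{equation}\label{frozen}
dY_s=\bb_\kappa(Y_s,\beta_s)ds+\bs_\kappa(Y_s,\beta_s)dB_s+\delta\,dB'_s,\qquad Y_0=x.
\end{equation}

\begin{Lemma}\label{bellman}
The function $w=w^\theta_\kappa$ lies in $C^{1,2}_b([0,h]\times\R^d)$ and solves
$\min_{q\in\Delta}\Ec^\theta(r,x,q)=0$, where
\[
\Ec^\theta(r,x,q):=-\partial_rw+\bb_\kappa\cdot\nabla w
+\tfrac12\tr\big[(\bs_\kappa\bs_\kappa\trans+\delta^2I_d)\nabla^2w\big]+\theta_0\phi .
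\]
It is concave and continuous in $\theta$. Uniformly in $\theta,\kappa,\delta$, we have
\begin{gather}
|\nabla w|\le C,\qquad \nabla^2w\le\Lambda I_d,\qquad|\partial_rw|\le\Lambda,
\label{bounds}\\
|w^\theta_{(s,\nu)}-w^\theta_{(s',\nu')}|\le C\sqrt h\,\big(|s-s'|+\dd(\nu,\nu')\big).
\label{update}
\end{gather}
\end{Lemma}

\begin{proof}
The equation is uniformly parabolic, the control set is compact, the coefficients and the
running cost are bounded together with two derivatives in $x$, and the initial datum is in
$C^3_b$. Under these conditions there is a solution in $C_b^{1,2}$
\cite[Theorem IV.4.2]{fleson}, and it equals $w$ by verification.

For a fixed control, the cost is linear in $\theta$ with bounded coefficients. By the usual
moment estimates for \eqref{frozen}, it is also $C$-Lipschitz in $x$, its second
differences with increment $y$ are bounded by $\Lambda|y|^2$, and it satisfies
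\eqref{update}. Taking the infimum gives concavity and continuity in $\theta$, the first two
bounds in \eqref{bounds}, and \eqref{update}. Finally, It\^o's formula gives
$|w(r',\cdot)-\psi^\theta|\le\Lambda r'$. The equation is autonomous, so the comparison
principle yields $|w(r+r',\cdot)-w(r,\cdot)|\le\Lambda r'$.
\end{proof}

\subsection{Sampling the multiplier}

For two points $\zeta,\theta$ and $\varrho\in(0,1)$, let
$\zeta^\theta:=\zeta-\varrho(\theta-\zeta)$. A concave function $G$ lies below its
extrapolated secants:
\begin{equation}\label{secant}
G(\theta)\ \le\ S G(\zeta,\theta):=G(\zeta)+\frac{G(\zeta)-G(\zeta^\theta)}{\varrho}.
\end{equation}
Equality holds when $G$ is affine. The next lemma provides a random point $\zeta$ for which
these upper bounds, on average, hardly exceed the maximum of $G$. It is essential that the
constants do not depend on the shape of the domain.

\begin{Lemma}\label{sample}
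For every dimension $k$ and every $\eps\in(0,1)$, there exist $\varrho\in(0,1)$ and an
integer $L$ with the following properties, for every compact convex set $K\subset\R^k$ with
nonempty interior.

{\rm (i)} For every concave $G:K\to[-1,0]$, there is a random point $\zeta\in K$ such that,
for all $\theta\in K$, we have $\zeta^\theta\in K$ and $\E\,SG(\zeta,\theta)\le\eps$.

{\rm (ii)} There is a set $\Nc\subset K$ with at most $L$ points such that
$\sup_K\tilde G\le\max_{\Nc}\tilde G+\eps$ for every concave $\tilde G:K\to[-2,1]$.
\end{Lemma}

\begin{proof}
The statement is invariant under affine maps. By John's theorem, we may assume that $K$
contains the unit ball and is contained in the ball of radius $k$, both centered at $0$.
Let $\iota=\eps/6$. The $\iota$-neighborhood of $(1-\iota)K$ lies in $K$. Hence a concave
function with oscillation at most $c$ on $K$ is $c/\iota$-Lipschitz on $(1-\iota)K$.

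For (ii), let $\Nc$ be an $\iota^2$-net of $(1-\iota)K$, whose size can be bounded in terms
of $k$ and $\iota$. By concavity,
$\tilde G(\theta)\le\tilde G((1-\iota)\theta)+3\iota\le\max_\Nc\tilde G+6\iota$.

For (i), let $V$ be a random vector with a fixed smooth density supported in the unit ball,
and set $G_*(\theta):=\E\,G(\theta+\iota^2V)$. On the $\iota/2$-neighborhood of
$(1-2\iota)K$, this function is smooth and concave, with
$|\nabla^2G_*|\le C_k\iota^{-3}$. Let $\theta_*$ maximize $G_*$ over $(1-2\iota)K$, and take
$\zeta:=\theta_*+\iota^2V$. If $\varrho\le\iota/(4k)$, then for $\theta\in K$,
\[
\zeta^\theta=\theta_*-\varrho(\theta-\theta_*)+(1+\varrho)\iota^2V\ \in\ (1-\iota)K .
\]
Using $G\le0$, the Lipschitz bound and Taylor's formula, we obtain, with
$\pi:=\nabla G_*(\theta_*)$,
\[
\E\,SG(\zeta,\theta)\le
\frac{G_*(\theta_*)-G_*(\theta_*-\varrho(\theta-\theta_*))}{\varrho}+\iota
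\le\pi\cdot(\theta-\theta_*)+2k^2C_k\varrho\,\iota^{-3}+\iota .
\]
The optimality of $\theta_*$ gives $\pi\cdot((1-2\iota)\theta-\theta_*)\le0$, and concavity
gives $\pi\cdot\theta_*\le G_*(\theta_*)-G_*(0)\le1$. Therefore
$(1-2\iota)\,\pi\cdot(\theta-\theta_*)\le2\iota$, so that
$\pi\cdot(\theta-\theta_*)\le4\iota$. It remains to choose $\varrho$ so small that the
middle term is at most $\iota$.
\end{proof}

\subsection{One stage of the construction}

The following proposition is the core of the proof. It says that a single Lipschitz
feedback can be almost optimal for all relevant multipliers at once, provided that the
current law is spread over many small cubes.

\begin{Proposition}\label{stage}
Let $\eps\in(0,1)$, and let $\varrho,L$ be given by Lemma \ref{sample} in dimension $1+I$.
The following holds for all sufficiently small $\tau$. Let $\kappa=(s_0,\nu)$ with
$s_0+\tau\le T$, let $r\in[\tau,h]$ and $y\in\R^{1+I}$, and set
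\[
G(\theta):=\langle w^\theta_\kappa(r,\cdot),\nu\rangle+\theta\cdot y,\qquad
\chi:=(\nu\otimes\nu)\big(|x-x'|\le\sqrt d\,\tau^{1/4}\big).
\]
Then there is a mixed Lipschitz feedback $q$ on $[s_0,s_0+\tau]$ whose state $X$, started
from $\nu$, is such that the function
\[
\tilde G(\theta):=\E\Big[w^\theta_\kappa(r-\tau,X_{s_0+\tau})
+\theta_0\int_{s_0}^{s_0+\tau}\phi(X_s,q(s,X_s))\,ds\Big]+\theta\cdot y
\]
satisfies
\[
\max_\Theta\tilde G\le\max_\Theta G
+\Lambda\tau\big(\eps+\sqrt{L\chi}+\varrho^{-1}\tau^{1/8}\big).
\]
\end{Proposition}

\begin{proof}
We take $s_0=0$ to simplify the notation, and write $w^\theta$ for $w^\theta_\kappa$.

\smallskip\noindent\emph{Step 1: bounds valid for every feedback.} Let $q$ be any mixed
Lipschitz feedback, and let $(\mu_s)$ be its marginal laws when it is started from $\nu$.
Let $X^x$ solve the SDE with coefficients $(\bb,\bs)(s,\cdot,q(s,\cdot),\mu_s)$ and
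$X_0^x=x$. Set
\[
u_x(\theta):=w^\theta(r,x),\qquad
\tilde u_x(\theta):=\E\Big[w^\theta(r-\tau,X^x_\tau)
+\theta_0\int_0^\tau\phi(X^x_s,q(s,X^x_s))ds\Big].
\]
Both functions are concave in $\theta$, and
$\tilde G-G=\int(\tilde u_x-u_x)\,\nu(dx)$. We claim that
\begin{equation}\label{twosided}
-e\ \le\ \tilde u_x(\theta)-u_x(\theta)\ \le\ \Lambda_0\tau,\qquad e:=C\tau^{5/4},
\end{equation}
for some constant $\Lambda_0\ge1$ of type $\Lambda$. The upper bound follows from It\^o's
formula and \eqref{bounds}. For the lower bound, let $Y$ solve \eqref{frozen} with the
control $\beta_s=q(s,X^x_s)$ and the same Brownian motion $B$. By \eqref{time}, we have
$\dd(\mu_s,\nu)\le C\tau$, and hence
\[
\E\sup_{s\le\tau}|X^x_s-Y_s|^2\le C(\tau^3+\delta^2\tau)\le C\tau^{5/2}.
\]
Since $\Ec^\theta\ge0$, It\^o's formula gives
$u_x(\theta)\le\E[w^\theta(r-\tau,Y_\tau)+\theta_0\int_0^\tau\phi(Y_s,\beta_s)ds]$. The claim
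follows because $w^\theta$ and $\phi$ are $C$-Lipschitz in $x$.

Let $M:=\max_\Theta G$ and $K:=\{\theta\in\Theta:G(\theta)\ge M-\Lambda_0\tau\}$. This is a
compact convex set with nonempty interior. By \eqref{twosided}, we have $\tilde G\le M$
outside $K$, whatever the feedback. It is thus enough to bound $\tilde G$ on $K$.

\smallskip\noindent\emph{Step 2: choice of the multipliers.} Partition $\R^d$ by a grid of
cubes $Q$ of side $\tau^{1/4}$. By averaging over translations of the grid, we can arrange
that the points within distance $3\tau^{3/8}$ of a face have $\nu$-mass at most
$6d\,\tau^{1/8}$. Note that $\sum_Q\nu(Q)^2\le\chi$.

Let $\zeta$ and $\Nc$ be given by Lemma \ref{sample} for the set $K$ and the function
$(G-M)/(\Lambda_0\tau)$. For $\theta\in K$, put
\[
B_x(\zeta,\theta):=Su_x(\zeta,\theta)-u_x(\theta).
\]
This quantity is nonnegative by \eqref{secant}. Affine terms cancel in it, so that
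\[
\E\int B_x(\zeta,\theta)\,\nu(dx)=\E\,SG(\zeta,\theta)-G(\theta)
\le M-G(\theta)+\eps\Lambda_0\tau .
\]
Attach to each cube an independent copy $\zeta_Q$ of $\zeta$, and consider
\[
\Sigma(\theta):=\sum_Q\int_Q\min\big(\Lambda_0\tau,B_x(\zeta_Q,\theta)\big)\,\nu(dx).
\]
The summands are independent and lie in $[0,\Lambda_0\tau\nu(Q)]$, so the variance of
$\Sigma(\theta)$ is at most $\Lambda_0^2\tau^2\chi$. Hence
$\E\max_\Nc|\Sigma-\E\Sigma|\le\Lambda_0\tau\sqrt{L\chi}$. We fix a realization of
$(\zeta_Q)$ such that
\begin{equation}\label{balance}
G(\theta)+\Sigma(\theta)\le M+\Lambda_0\tau\big(\eps+\sqrt{L\chi}\big),\qquad\theta\in\Nc .
\end{equation}

\smallskip\noindent\emph{Step 3: choice of the feedback.} For $x\in Q$, the loss at the
multiplier of the cube is $l_x:=\tilde u_x(\zeta_Q)-u_x(\zeta_Q)$. We construct a feedback
such that
\begin{equation}\label{loss}
\int\max(l_x,0)\,\nu(dx)\le\Lambda\tau^{9/8}.
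\end{equation}
Let $\Qc$ be a finite family of cubes carrying all the mass of $\nu$ except at most
$\tau^{1/8}$. We call $x$ \emph{good} if it lies in a cube of $\Qc$, at distance at least
$3\tau^{3/8}$ from its boundary. The other points have mass at most $C\tau^{1/8}$.

The function $\Ec^{\zeta_Q}$ is continuous, it is convex in $q$, and its minimum in $q$ is
zero. A partition of unity therefore gives a Lipschitz map
$q_Q:[0,\tau]\times\R^d\to\Delta$ with
\begin{equation}\label{select}
\Ec^{\zeta_Q}\big(r-s,z,q_Q(s,z)\big)\le\tau,\qquad s\in[0,\tau],\ z\in\bar Q .
\end{equation}
Let $\eta_Q$ be a Lipschitz function with values in $[0,1]$ that vanishes outside $Q$ and
equals $1$ at the points of $Q$ at distance at least $\tau^{3/8}$ from the boundary. Fix
$q_0\in\Delta$. Let $Z:=\sqrt2\,\delta B'$, with $B'$ independent of $B$, and define
\[
q(s,x):=q_0+\sum_{Q\in\Qc}\eta_Q(x)\big(q_Q(s,x+Z_s)-q_0\big).
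\]
For each path of $Z$, this is a mixed Lipschitz feedback, to which Step 1 applies. The law
$\mu_s$ that it generates depends continuously on the path of $Z$ up to time $s$. We may
therefore regard $X^x$ as an It\^o process in the filtration of $(B,B')$. Expectations in
the rest of this step are also taken over $Z$.

Let $x\in Q$ be good. Write $w=w^{\zeta_Q}$, $Y=X^x+Z$ and $q_s=q(s,X^x_s)$. Since
$\E|Z_\tau|\le C\tau^{5/4}$, It\^o's formula for $w(r-s,Y_s)$ gives
\[
\E\,l_x\le\E\int_0^\tau H_s\,ds+C\tau^{5/4},
\]
where
\[
H_s:=-\partial_rw+\bb'\cdot\nabla w+\tfrac12\tr[\Gamma'\nabla^2w]
+(\zeta_Q)_0\,\phi(X^x_s,q_s).
\]
Here the derivatives of $w$ are evaluated at $(r-s,Y_s)$,
$(\bb',\bs')=(\bb,\bs)(s,X^x_s,q_s,\mu_s)$, and $\Gamma'=\bs'\bs'{}\trans+2\delta^2I_d$. By
\eqref{bounds}, we always have $H_s\le\Lambda$.

Consider the event $\{|X^x_s-x|\le\tau^{3/8},\ |Z_s|\le\tau\}$. Its complement has
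probability at most $C\tau^{1/4}$. On this event, we have $Y_s\in Q$ and
$q_s=q_Q(s,Y_s)$, and $(\bb',\bs')$ differs from $(\bb_\kappa,\bs_\kappa)(Y_s,q_s)$ by at
most $C\tau$. Let $\Gamma=\bs_\kappa\bs_\kappa\trans(Y_s,q_s)+\delta^2I_d$. By Young's
inequality and $\delta^2=\tau^{3/2}$, we get for small $\tau$
\[
\Gamma'\ \ge\ (1-\tau^{1/4})\,\bs_\kappa\bs_\kappa\trans
+\big(2\delta^2-C\tau^{7/4}\big)I_d\ \ge\ (1-\tau^{1/4})\,\Gamma .
\]
Let $\Lambda_1$ be the Hessian bound in \eqref{bounds}, so that
$N:=\Lambda_1I_d-\nabla^2w\ge0$. From $\Ec^{\zeta_Q}\ge0$ and \eqref{bounds}, we have
$\tr[\Gamma N]\le\Lambda$. It follows that
\[
\tr[(\Gamma'-\Gamma)\nabla^2w]=\Lambda_1\tr[\Gamma'-\Gamma]-\tr[(\Gamma'-\Gamma)N]
\le\Lambda\tau+\tau^{1/4}\tr[\Gamma N]\le\Lambda\tau^{1/4}.
\]
Together with \eqref{select}, this gives $H_s\le\Lambda\tau^{1/4}$ on the event. Hence
$\E\,l_x\le\Lambda\tau^{5/4}$ for every good $x$. For the other points we use
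$l_x\le\Lambda_0\tau$. Since $\max(l_x,0)\le l_x+e$ by \eqref{twosided}, the bound
\eqref{loss} holds in expectation. We fix a path of $Z$ for which it holds.

\smallskip\noindent\emph{Step 4: conclusion.} Let $\theta\in K$ and $x\in Q$. We apply
\eqref{secant} to $\tilde u_x$, and then the lower bound in \eqref{twosided} at the point
$\zeta_Q^\theta$:
\[
\tilde u_x(\theta)\le
\Big(1+\frac1\varrho\Big)\tilde u_x(\zeta_Q)-\frac1\varrho\,\tilde u_x(\zeta_Q^\theta)
\le u_x(\theta)+B_x(\zeta_Q,\theta)+\frac{2\max(l_x,0)+e}{\varrho}.
\]
By the upper bound in \eqref{twosided}, we may replace $B_x$ by $\min(\Lambda_0\tau,B_x)$
in this inequality. Integrating against $\nu$ and using \eqref{balance} and \eqref{loss},
we obtain
\[
\tilde G(\theta)\le M+\Lambda_0\tau\big(\eps+\sqrt{L\chi}\big)
+\Lambda\varrho^{-1}\tau^{9/8},\qquad\theta\in\Nc .
\]
For small $\tau$, the concave function $(\tilde G-M)/(\Lambda_0\tau)$ maps $K$ into
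$[-2,1]$, by \eqref{twosided}. Lemma \ref{sample}(ii) extends the last bound to all of $K$,
at the cost of an additional term $\eps\Lambda_0\tau$.
\end{proof}

\subsection{Approximation on a short interval}

\begin{Proposition}\label{step}
Let $\nu_0\in\Pc_2(\R^d)$, let $\beta$ be a progressively measurable process with values in
$\Delta$, and let $\hat X$ solve on $[t_0,t_0+h]$
\begin{equation}\label{hat}
d\hat X_s=\bb(t_0,\hat X_s,\beta_s,\nu_0)\,ds+\bs(t_0,\hat X_s,\beta_s,\nu_0)\,dB_s,
\qquad\P_{\hat X_{t_0}}=\nu_0 .
\end{equation}
There is a mixed Lipschitz feedback $q$ whose state $X$, started from $\nu_0$ at time
$t_0$, satisfies
\begin{gather*}
W_1\big(\P_{X_{t_0+h}},\P_{\hat X_{t_0+h}}\big)\le Ch^{3/2},\\
\E\int_{t_0}^{t_0+h}\phi(X_s,q(s,X_s))\,ds\le
\E\int_{t_0}^{t_0+h}\phi(\hat X_s,\beta_s)\,ds+Ch^{3/2}.
\end{gather*}
The constant $C$ does not depend on $t_0$, $h$, $\nu_0$ or $\beta$.
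\end{Proposition}

\begin{proof}
By Remark \ref{compact}, all possible terminal laws lie in a compact set. By Kantorovich
duality, we can choose the functions $\psi_1,\dots,\psi_I$ so that
\begin{equation}\label{net}
W_1(\nu,\nu')\le\max_i\langle\psi_i,\nu-\nu'\rangle+h^{3/2}
\end{equation}
for all $\nu,\nu'$ in this set. Define the target vector $z\in\R^{1+I}$ by
$z_0:=\E\int_{t_0}^{t_0+h}\phi(\hat X_s,\beta_s)ds$ and $z_i:=\E\,\psi_i(\hat X_{t_0+h})$.

Let $\eps\in(0,1)$, $\tau=h/N$ and $s_k=t_0+k\tau$. Suppose that the feedback has been
defined up to time $s_k$, with marginal laws $\mu_s$. Set $\kappa_k:=(s_k,\mu_{s_k})$ and
\begin{gather*}
y_k:=\Big(\E\int_{t_0}^{s_k}\phi(X_s,q(s,X_s))\,ds,\,0,\dots,0\Big)-z,\\
M_k:=\max_{\theta\in\Theta}
\big\{\langle w^\theta_{\kappa_k}(h-k\tau,\cdot),\mu_{s_k}\rangle+\theta\cdot y_k\big\}.
\end{gather*}
On $[s_k,s_{k+1})$ we use the feedback given by Proposition \ref{stage} for
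$(\kappa_k,h-k\tau,y_k)$, and we call $\chi_k$ the corresponding value of $\chi$. By
\eqref{update} and \eqref{time}, replacing $\kappa_k$ by $\kappa_{k+1}$ costs at most
$C\sqrt h\,\tau$. Therefore
\begin{equation}\label{rec}
M_{k+1}\le M_k+C\sqrt h\,\tau
+\Lambda\tau\big(\eps+\sqrt{L\chi_k}+\varrho^{-1}\tau^{1/8}\big).
\end{equation}
To bound $M_0$, we use the control $\beta$ in \eqref{frozen} with $\kappa=\kappa_0$. The
resulting process is within $C\delta$ of $\hat X$ in $L^2$. Since $\Ec^\theta\ge0$, we get
$\langle w^\theta_{\kappa_0}(h,\cdot),\nu_0\rangle\le\theta\cdot z+C\delta$, that is,
$M_0\le C\delta$.

Let $X'$ be an independent copy of $X$. For $s\in[s_k,s_{k+1}]$, Chebyshev's inequality
gives
\[
\chi_k\le\P\big(|X_s-X'_s|\le(\sqrt d+1)\tau^{1/4}\big)+C\tau^{1/2}.
\]
By Lemma \ref{pair}, $\sum_k\tau\chi_k\le C\tau^{1/4}$, and so
$\sum_k\tau\sqrt{\chi_k}\le C\tau^{1/8}$. Summing \eqref{rec}, we find
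\[
M_N\le Ch^{3/2}+\Lambda\eps+\Lambda\big(\sqrt L+\varrho^{-1}\big)\tau^{1/8}+C\tau^{3/4}.
\]
We choose first $\eps$, which fixes $L$ and $\varrho$, and then $\tau$, so that
$M_N\le Ch^{3/2}$. As $w^\theta_\kappa(0,\cdot)=\psi^\theta$, the two assertions follow by
evaluating at the vertices of $\Theta$ and using \eqref{net}. The feedback is Lipschitz
because there are finitely many stages.
\end{proof}

\section{Equality of the value functions}

\begin{Theorem}\label{main}
Assume {\bf (H1)} and {\bf (H3)}, and let $(t,\mu)\in[0,T]\times\Pc_2(\R^d)$. For every
open-loop control $\alpha$ with state $X$, there is a sequence of Lipschitz feedbacks
$\tilde\alpha^k$, with states $X^k$ started from $\mu$, such that
\[
\sup_{t\le s\le T}W_2\big(\P_{X^k_s},\P_{X_s}\big)
+\int_t^TW_2\big(\P_{(X^k_s,\tilde\alpha^k(s,X^k_s))},\P_{(X_s,\alpha_s)}\big)\,ds
\ \longrightarrow\ 0 .
\]
Consequently, if {\bf (H2)} also holds, then $v=v_o$ on $[0,T]\times\Pc_2(\R^d)$.
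\end{Theorem}

\begin{proof}
We may take $t=0$. The second assertion follows from the first and Remark \ref{compact}.
By Propositions \ref{markov} and \ref{chatter}, it is enough to approximate the flow
$\bar\lambda$ of a mixed control $\beta_s=\bar q(s,\bar X_s)$ by flows of mixed Lipschitz
feedbacks. Given $\eps>0$, choose $\hat q\in C_c^\infty([0,T]\times\R^d;\R^p)$ with
\[
\E\int_0^T|\bar q-\hat q|^2(s,\bar X_s)\,ds\le\eps^2 .
\]

Let $h\le1$ divide $T$, and let $t_k=kh$. We add to the probability space of $\bar X$ a
sequence of independent uniform variables, known at time $0$. We define by induction a mixed
Lipschitz feedback $q$, with state $X$ and marginal laws $\mu_s$, together with an auxiliary
process $\hat X$ on the space of $\bar X$. We start from $\hat X_0=\bar X_0$. Suppose that
$\hat X_{t_k}$ has law $\mu_{t_k}$. On $[t_k,t_{k+1})$, let $\hat X$ solve \eqref{hat} with
$(t_0,\nu_0)=(t_k,\mu_{t_k})$, with the control $\beta$ and the Brownian motion of $\bar X$.
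Let $q$ be given on this interval by Proposition \ref{step}. Using a new uniform variable and
an optimal coupling, choose $\hat X_{t_{k+1}}$ with law $\mu_{t_{k+1}}$ and
\[
\E|\hat X_{t_{k+1}}-\hat X_{t_{k+1}-}|\le Ch^{3/2}.
\]
The jumps of $\hat X$ then have total expected size at most $C\sqrt h$.

Set $E(s):=\E\sup_{u\le s}|\hat X_u-\bar X_u|$, which is finite. For $s\in[t_k,t_{k+1})$,
we have $\dd(\mu_{t_k},\bar\mu_s)\le E(s)+Ch$ by \eqref{time}. By {\bf (H1)} and the
Burkholder-Davis-Gundy inequality, for $s\le s'\le s+1$,
\[
E(s')\le2E(s)+C\sqrt h+C\sqrt{s'-s}\,\big(E(s')+h\big).
\]
When $s'-s$ is less than a fixed constant, the last term can be absorbed. A fixed number of
iterations gives $E(T)\le C\sqrt h$. Using \eqref{time} once more, and summing the second
inequality of Proposition \ref{step} over the intervals, we get
\begin{equation}\label{final}
\sup_sW_1(\mu_s,\bar\mu_s)\le C\sqrt h,\qquad
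\E\int_0^T|q-\hat q|^2(s,X_s)\,ds\le\eps^2+C\sqrt h .
\end{equation}
Here $C$ depends on $\hat q$ but not on $h$.

Let $\lambda$ be the flow of $q$, and let $\varphi$ be bounded and Lipschitz on
$\R^d\times A$. In $\langle\varphi,\lambda_s\rangle$ and
$\langle\varphi,\bar\lambda_s\rangle$ we replace $q$ and $\bar q$ by the Lipschitz function
$\hat q$. By \eqref{final} and the choice of $\hat q$,
\[
\limsup_{h\to0}\int_0^T|\langle\varphi,\lambda_s-\bar\lambda_s\rangle|\,ds
\le2\sqrt{pT}\,\|\varphi\|_\infty\,\eps .
\]
Since $\eps$ is arbitrary, a diagonal argument and Remark \ref{compact} complete the proof.
\end{proof}

\begin{Remark}
For a Lipschitz feedback, the $N$-agent system has Lipschitz coefficients and satisfies the
classical propagation of chaos. Whenever the optimal costs of centrally controlled
$N$-agent systems converge to $v_o$, as in \cite{lac,dpt}, Theorem \ref{main} thus has the
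following consequence. For every $\eps>0$, there is a Lipschitz function of time and of an
agent's own state which, used by all agents, is $\eps$-optimal for all large $N$.
\end{Remark}

\begin{Remark}
The theorem does not cover dynamics that depend on the law of the control, a case also
excluded from the discussion of open-loop controls in \cite{phawei}. Our regularity
assumption is stronger than the Lipschitz condition used there. Smoothness in $x$ enters
through Lemma \ref{bellman}, and the distance $\dd$ is used to make the coefficients
Lipschitz in time along the flow.
\end{Remark}

\section{The case of vanishing noise}

We finally show that {\bf (H3)} cannot be removed. It is enough that the noise vanishes at
Dirac masses near one point where the drift is controlled. The mechanism is the one known
for deterministic systems \cite{clos}: a Lipschitz feedback cannot split an atom.

\begin{Proposition}\label{gap}
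Assume {\bf (H1)}, and let $t<T$ and $x_0\in\R^d$. Suppose that $\sigma(s,x,a,\delta_x)=0$
for all $a\in A$ and all $(s,x)$ near $(t,x_0)$, and that
$a\mapsto b(t,x_0,a,\delta_{x_0})$ is not constant. Then there are bounded smooth costs for
which $v_o(t,\delta_{x_0})<v(t,\delta_{x_0})$.
\end{Proposition}

\begin{proof}
Since $b$ is bounded, there is $h>0$ such that, for every Lipschitz feedback $\tilde\alpha$,
the solution of $\dot x_s=b(s,x_s,\tilde\alpha(s,x_s),\delta_{x_s})$, $x_t=x_0$, stays on
$[t,t+h]$ in the region where $\sigma(s,x,a,\delta_x)=0$. This deterministic path solves
\eqref{sde}, and by uniqueness it is the state. Let $\eta\ge0$ be a smooth function that is
positive exactly on $(t,t+h)$. Take $g=0$ and
\[
f(s,x,a,\lambda):=-\eta(s)\int\frac{|x-x'|^2}{1+|x-x'|^2}\,\lambda(dx',da').
\]
Then $v(t,\delta_{x_0})=0$. Now choose two points of $A$ that give different drifts at
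$(t,x_0,\delta_{x_0})$, and use one of them as a constant control, according to a fair coin.
The two conditional means of $X_s$ differ for $s>t$ close to $t$. Hence $X_s$ is not almost
surely constant, and the cost is negative.
\end{proof}

\begin{Remark}
Take $d=1$, $A=[-1,1]$, $b=a$, $\sigma=0$, $f=0$ and
$g(x,\mu)=-\big(x-\int x'\mu(dx')\big)^2$. For $t<T$, we have $v(t,\delta_0)=0$, while the
feedback $(-1)\vee(x/\eps)\wedge1$ gives
$v\big(t,\frac12(\delta_{-\eps}+\delta_\eps)\big)\le-(T-t)^2$. So $v$ is discontinuous. The
open-loop and closed-loop Hamiltonians of \cite{phawei} both equal
$\int|\partial_\mu v|\,d\mu$ in this example, so their equality does not imply $v=v_o$. The
example also satisfies the hypotheses of Propositions 5.1 and 5.2 of \cite{phawei}, which
together would imply that $v$ is continuous. These two statements therefore cannot both hold
without a further assumption.

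If we add a second coordinate equal to a Brownian motion, which enters neither the cost nor
the equation for the first coordinate, then {\bf (H3)} holds and Theorem \ref{main} restores
the equality $v=v_o$. We do not know whether $v(t,\mu)=v_o(t,\mu)$ for every atomless $\mu$
when {\bf (H3)} fails.
\end{Remark}

\end{document}
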